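\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Tilings of Higher-Dimensional Spaces by Regular Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the tilings of the $n$-sphere by regular polytopes for every $n\geq 3$, without assuming that they are face-to-face. In Euclidean and hyperbolic space of dimension $n \geq 4$, we show that such a tiling is face-to-face unless all of its tiles are right-angled.
\end{abstract}

\maketitle

\section{Introduction}

Schl\"afli showed that there are six regular polytopes in dimension four and three in each higher dimension. Projected from its center, each gives a tiling of a sphere by regular spherical polytopes. Gosset found further polytopes whose facets are regular but of two kinds, and G.~Blind and R.~Blind \cite{B1,B2,BB} determined all convex polytopes of dimension at least four with regular facets. The largest family on their list, the special cuts of the 600-cell, was counted by Dutour Sikiri\'c and Myrvold \cite{DM} and has $314{,}248{,}344$ members. In Euclidean and hyperbolic space, the classical examples are the regular and semiregular honeycombs (see \cite{Cox,Mar}).

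All of these tilings are face-to-face. On the 2-sphere, Adams, Edgar, Hollander and Jacoby \cite{AEHJ} dropped that assumption and found six further classes of tilings, including continuous families in which the tiles change size. We know of no such classification in a higher dimension. Here we give one for every sphere, and we determine which tiles can occur in Euclidean and hyperbolic space of every dimension $n\geq4$. The tiles may be of any types and sizes. It turns out that only right angles allow a tiling to fail to be face-to-face. We begin with the examples.

\medskip

An {\bf orthant} is a simplex in $S^n$ whose vertices form an orthonormal basis of $\mathbb R^{n+1}$. It is regular and right-angled. The first examples are the {\bf 2-hemisphere tilings}, named after their counterparts in \cite{AEHJ}. We cut $S^n$ along an equator. Each half is either kept as a single tile, or is tiled by coning a tiling of the equator by orthants to its pole. The two halves are chosen independently.

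The {\bf pinwheel tilings} first appear in $S^3$. Keep the four coordinate orthants on which $x_1,x_2,x_3$ have the same sign. The rest of the sphere is the union of the three right-angled lunes
\[
x_1\geq0\geq x_2,\qquad x_2\geq0\geq x_3,\qquad x_3\geq0\geq x_1 .
\]
We cut the edge of each lune, which is a great circle, into four equal arcs, and so cut the lune into four orthants. The three cuts can be rotated independently. This gives a three-parameter family, whose general member is not a 2-hemisphere tiling.

In higher dimensions there are also the {\bf toral tilings}. If we identify $\mathbb R/4\mathbb Z$ with the unit circle in $\mathbb C$, then a unit cube in $(\mathbb R/4\mathbb Z)^k$ spans an orthant in $\mathbb C^k$. So every tiling of this torus by translates of the unit cube yields a tiling of $S^{2k-1}$.

Finally, in the tiling of $E^n$ by cubes and in the tiling of $H^4$ by right-angled 120-cells, we can slide one half of space along a hyperplane made of facets.

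\begin{theorem}\label{main}
Let $X$ be $S^n$ with $n\geq3$, or $E^n$ or $H^n$ with $n\geq4$. A tiling of $X$ by regular polytopes that is not face-to-face must be
\begin{enumerate}
\item a tiling of $S^n$ by orthants,
\item a 2-hemisphere tiling of $S^n$ in which one half is a single tile,
\item a tiling of $E^n$ by cubes, or
\item a tiling of $H^4$ by right-angled 120-cells.
\end{enumerate}
\end{theorem}

The toral tilings show that the first class is at least as varied as the periodic cube tilings. Nevertheless it has an exact description, and on $S^3$ a short list.

\begin{theorem}\label{orthants}
A collection of $2^{n+1}$ orthants tiles $S^n$ if and only if every two of them have a pair of antipodal vertices. Every non-face-to-face tiling of $S^3$ by regular polyhedra is a 2-hemisphere tiling or a pinwheel tiling.
\end{theorem}

The first statement is a spherical counterpart of Keller's theorem on cube tilings \cite{Kel}. We will also see that two tiles of a tiling by orthants must share a facet when $n\leq4$, and need not when $n\geq15$.

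To complete the picture, we list the face-to-face tilings. This list is a consequence of the work of Blind and Blind, and we claim no novelty for the tilings on it.

\begin{theorem}\label{facetoface}
The face-to-face tilings by regular polytopes are as follows.
\begin{enumerate}
\item In $S^n$, $n\geq3$: the tilings with two tiles, and the projections of the regular $(n+1)$-polytopes, of Gosset's polytopes $j_{21}$ (with $n=j+3\leq7$), and, for $n=3$, of the rectified 600-cell, the special cuts of the 600-cell and the icosahedral pyramid.
\item In $E^n$, $n\geq4$: the cubic tiling, the honeycombs $\{3,3,4,3\}$ and $\{3,4,3,3\}$ for $n=4$, and Gosset's honeycomb $5_{21}$ for $n=8$.
\item In $H^4$: the honeycombs $\{4,3,3,5\}$, $\{5,3,3,3\}$, $\{5,3,3,4\}$ and $\{5,3,3,5\}$, the alternation of $\{4,3,3,5\}$, and the tilings obtained from $\{3,3,3,5\}$ by choosing a set of pairwise non-adjacent vertices and composing the simplices at each into a 600-cell.
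\item In $H^n$, $n\geq5$: none.
\end{enumerate}
\end{theorem}

In particular, for $n\geq5$, compact regular polytopes cannot tile $H^n$ in any way.

The bounds on the dimension in Theorem \ref{main} are sharp. The tiling of $E^3$ by tetrahedra and octahedra, and the alternation of $\{4,3,5\}$, which tiles $H^3$ by tetrahedra and icosahedra, both contain planes made of faces, along which we can slide. (See \cite{CJT} for subtler Euclidean examples.) We do not classify the tilings of these two spaces, and we do not enumerate the arrangements in cases (3) and (4) of Theorem \ref{main}.

Section 2 collects definitions and facts about dihedral angles. Section 3 contains the main argument, a double count of volume which shows that two tiles that fit together against a facet of a third are right-angled. We study orthants in Section 4 and face-to-face tilings in Section 5, and we assemble the proofs in Section 6. The appendix applies the same count to tilings of $H^3$ with a cocompact symmetry group.

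\section{Background Tools and Definitions}

All tilings are locally finite. A {\bf regular polytope} in $X$ is a compact convex $n$-dimensional polytope whose symmetry group is transitive on flags. On the sphere, it lies in an open hemisphere. Following \cite{AEHJ}, on the sphere we also allow as tiles the hemispheres and the {\bf reflex tiles}, which are the closures of complements of regular polytopes.

Faces of codimension one and two are called {\bf facets} and {\bf ridges}. A hemisphere has one facet and no ridges. Any other tile $P$ has a single dihedral angle $\angle(P)$. The interior of a face always means its relative interior. Two facets {\bf overlap} if their intersection has dimension $n-1$, and their tiles are then {\bf neighbors}. A tiling is {\bf face-to-face} if overlapping facets always coincide.

\begin{definition}
Let $P$ and $Q$ be convex neighbors, with overlapping facets $F$ and $G$. The convex polyhedron $P\cap Q=F\cap G$ is their {\bf wall}, and its facets are its {\bf sides}. A side is {\bf flush} if it lies in a ridge of $P$ and in a ridge of $Q$, and {\bf overhung} otherwise.
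\end{definition}

A flush side is the intersection of the two ridges. By convexity, an overhung side lies in a ridge of one tile and has its interior in the interior of a facet of the other.

The tiles containing a point $x$ cut a small sphere about $x$ into a tiling of $S^{n-1}$, the {\bf link} of $x$. If $x$ is a vertex of a regular polytope $P$, the piece coming from $P$ is its {\bf vertex figure}, a regular spherical polytope with the same angle as $P$. Other pieces of links may contain antipodal points. We call a convex spherical polyhedron {\bf pointed} if it lies in an open hemisphere. If one of its faces is pointed then so is the polyhedron, since any pair of antipodal points in it belongs to every face.

Put $\theta_0=\cos^{-1}(1/3)\approx70.53^\circ$.

\begin{lemma}\label{angles}
Let $P$ be a regular polytope of angle $\theta$ in $S^m$, $m\geq3$. Then $\theta>\theta_0$. If $\theta\leq\pi/2$ then $P$ is a simplex, and if $\theta\leq\pi-\theta_0$ then $P$ is a simplex or a cube. The inward unit normals of two distinct facets have inner product $-\cos\theta$ in a simplex, and $-\cos\theta$ or $-2\cos\theta-1$ in a cube.
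\end{lemma}

\begin{proof}
If $P$ has center $o$ and inradius $r$, its normals are $(\sin r)\,o+(\cos r)\,v_i$, where the $v_i$ are the normals of a Euclidean regular polytope of the same type. Their inner products exceed those of the $v_i$, so $\theta$ exceeds the Euclidean angle. That angle is $\cos^{-1}(1/m)\geq\theta_0$ for the simplex, $\pi/2$ for the cube, $\cos^{-1}(2/m-1)\geq\pi-\theta_0$ for the cross-polytope, and more than $116^\circ$ for the five remaining polytopes. In a simplex any two facets are adjacent. In a cube the inner product is $\sin^2r$ for adjacent facets and $2\sin^2r-1$ for opposite ones.
\end{proof}

Applying the lemma to the tiles or to their vertex figures, we see that all angles exceed $\theta_0$ in the spaces of Theorem \ref{main}. The next lemma extends the description of half vertices in \cite{AEHJ}.

\begin{lemma}\label{three}
Consider a tiling of an $n$-dimensional space by polyhedra, each of which is a hemisphere or has all its dihedral angles equal and greater than $\pi/3$. Suppose a ridge of a tile $Q$ meets the interior of a facet of a tile $P$ in a set of dimension $n-2$. Then almost every point of this set lies in exactly one more tile $Q'$. We have $\angle(Q)+\angle(Q')=\pi$, and the point lies on a flush side of the wall $Q\cap Q'$.
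\end{lemma}

\begin{proof}
Outside a set of dimension $n-3$, the tiles through such a point are locally products of plane sectors with the ridge. The sector of $P$ has angle $\pi$. The remaining angle $\pi$ is not filled by $Q$ alone, and it cannot hold three sectors.
\end{proof}

\begin{lemma}\label{right}
A regular polytope of dimension $n\geq3$ is right-angled if and only if its facets are. In the spaces of Theorem \ref{main}, the right-angled regular polytopes are the orthants, the Euclidean cubes, and one 120-cell in $H^4$.
\end{lemma}

\begin{proof}
A small 2-sphere normal to a face of codimension three meets the polytope in a regular spherical polygon. Its angle is that of the polytope, and its side-length is the angle of a facet. A regular spherical polygon with four or more sides has obtuse angles and side-length less than $\pi/2$, and a regular triangle has angle $\pi/2$ exactly when it has side-length $\pi/2$. This proves the first statement.

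The vertex figure of a right-angled regular polytope is an orthant, by Lemma \ref{angles} or by what we have just said. So the polytope is simple, and its 2-faces are right-angled polygons. These have three sides in $S^n$, four in $E^n$, and at least five in $H^n$.
\end{proof}

\section{Supplementary tiles with different angles}

In this section we show that the tiles $Q$ and $Q'$ of Lemma \ref{three} are right-angled. Fix an angle $\theta$ with $\theta_0<\theta<\pi/2$, and put $c=\cos\theta$, so that $0<c<1/3$. We call a tile {\bf sharp} if its angle is $\theta$ and {\bf blunt} if its angle is $\pi-\theta$. A wall between a sharp tile and a blunt tile is {\bf mixed}.

\begin{definition}
A finite tiling of $S^m$, $m\geq3$, is {\bf admissible} if its tiles are as in Lemma \ref{three}, the sharp and blunt tiles are convex, two distinct normals of a sharp tile have inner product $-c$, and two distinct normals of a blunt tile have inner product $c$ or $2c-1$.
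\end{definition}

By Lemma \ref{angles}, every tiling of $S^n$ by regular polytopes is admissible. So is the link of any boundary point of a tile in $E^n$ or $H^n$ when $n\geq4$. Indeed, the facets of a tile through a given point have a vertex in common, so their normals have the same inner products as normals of the vertex figure.

We need a form of the triangle inequality.

\begin{lemma}\label{triangle}
Let $W$ be a convex polyhedron in $S^d$, $d\geq2$, with at least two facets. The volume of any facet $R$ is at most the total volume of the others. The inequality is strict if $W$ is pointed.
\end{lemma}

\begin{proof}
By Crofton's formula, the volume of a facet is a constant times the mean number of its intersections with a random great circle. Since $R$ lies in a closed half of its great sphere, almost every circle that meets $R$ does so once. The circle enters $W$ there, and must leave through another facet. If $W$ is pointed, central projection turns it into a Euclidean polytope. The lines that pass near a fixed interior point, nearly parallel to $R$, miss $R$ and meet other facets. These have positive measure.
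\end{proof}

\begin{lemma}\label{count}
Suppose that no mixed wall of an admissible tiling of $S^m$ is a hemisphere of its great $(m-1)$-sphere. Then no mixed wall is pointed.
\end{lemma}

\begin{proof}
Let $A$ be the sum, over all mixed walls, of the $(m-2)$-dimensional volumes of their flush sides. Let $U$ be the same sum for their overhung sides.

\medskip

\noindent{\bf Claim 1.} A mixed wall has at most one flush side.

\medskip

Let the wall lie between a sharp tile $S$ and a blunt tile $B$. Let $\nu$ be the inward normal of $S$ along the wall, so that $-\nu$ is that of $B$. Take a flush side, and let $u\perp\nu$ be its inward normal in the wall. The other facet of $S$ along this side has normal $-(\cos\theta)\nu+(\sin\theta)u$. The other facet of $B$ along it has normal
\[
-\cos(\pi-\theta)(-\nu)+\sin(\pi-\theta)\,u ,
\]
which is the same vector. Two flush sides would therefore give two distinct normals common to $S$ and $B$. Their inner product would be $-c$, and also $c$ or $2c-1$. This is impossible for $0<c<1/3$.

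\medskip

\noindent{\bf Claim 2.} If some mixed wall is pointed, then $A<U$.

\medskip

Each mixed wall has dimension $m-1\geq2$ and at least two sides. By Claim 1 and Lemma \ref{triangle}, it contributes no more to $A$ than to $U$, and strictly less if it is pointed.

\medskip

\noindent{\bf Claim 3.} $U\leq A$.

\medskip

Take a generic point $x$ on an overhung side of a mixed wall $P\cap Q$, where $x$ is interior to a facet of $P$ and lies on a ridge of $Q$. By Lemma \ref{three}, $x$ lies in exactly one more tile $Q'$, whose angle is supplementary to that of $Q$. So $Q'$ has the same angle as $P$, and the wall $P\cap Q'$ is not mixed. The only mixed walls through $x$ are $P\cap Q$, where $x$ is on an overhung side, and $Q\cap Q'$, where it is on a flush side. Thus almost every point counted in $U$ is counted there once, and is also counted in $A$.

\medskip

Claims 2 and 3 prove the lemma.
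\end{proof}

This is where dimension two is different. There the walls are arcs, and the one flush end of an arc weighs exactly as much as its overhung end.

\begin{theorem}\label{halfridge}
Let $X$ be as in Theorem \ref{main}. If, in a tiling of $X$ by regular polytopes, a ridge of a tile $Q$ meets the interior of a facet of another tile in a set of dimension $n-2$, then $Q$ is right-angled.
\end{theorem}

\begin{proof}
Suppose not. Lemma \ref{three} gives two tiles with unequal supplementary angles, whose wall has a flush side $R$. Take $\theta$ to be the smaller angle, and call the tiles $S$ and $B$.

\medskip

\noindent{\bf Case 1.} $X=S^n$. The tiling is admissible, and every mixed wall is pointed. This contradicts Lemma \ref{count}.

\medskip

\noindent{\bf Case 2.} $X=E^n$ or $H^n$, with $n\geq4$. We pass to the link of a vertex of $R$. It is an admissible tiling of $S^{n-1}$, in which $S$ and $B$ give tiles $S'$ and $B'$ whose wall is pointed and has a pointed flush side $R'$.

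If a mixed wall of the link is a hemisphere, its two tiles are lunes with the same ridge, and their union is a hemisphere of $S^{n-1}$. Replace the two lunes by their union, and repeat for as long as possible. The resulting tiling is admissible and satisfies the hypothesis of Lemma \ref{count}. We show that it has a pointed mixed wall.

This is clear if neither $S'$ nor $B'$ was replaced. Suppose one of them was, and let $C$ be the other. The ridge of the replaced lune is a whole great sphere, so $R'$ is an entire ridge of $C$. Hence $C$ is pointed, and it was not replaced. Its ridge $R'$ now lies in the facet of a hemisphere tile. By Lemma \ref{three}, $C$ has a mixed wall in the new tiling, and that wall is pointed because $C$ is. Again we contradict Lemma \ref{count}.
\end{proof}

\section{Tilings by orthants}

Put $d=n+1$. Given finitely many orthants, choose one unit vector on each line that passes through a vertex of one of them. Call these $u_1,\dots,u_r$, and let $s_i(x)$ be the sign of $\langle x,u_i\rangle$. Almost everywhere, the indicator function of an orthant is a product
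\begin{equation}\label{product}
\prod\frac{1\pm s_i}{2}
\end{equation}
over the $d$ lines through its vertices. Regarded as a polynomial in independent variables $s_i=\pm1$, it is the indicator of a subcube of $\{\pm1\}^r$ of codimension $d$.

Call $I\subseteq\{1,\dots,r\}$ {\bf orthogonal} if the $u_i$ with $i\in I$ are pairwise perpendicular, and put $s_I=\prod_{i\in I}s_i$. The next proof compares the two sides of a hyperplane, as Frettl\"oh and Glazyrin do in \cite{FG}.

\begin{lemma}\label{independent}
The functions $s_I$, with $I$ orthogonal, are linearly independent on $\mathbb R^d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Suppose $\sum a_Is_I=0$ almost everywhere, and fix $i$. At a generic point of $u_i^\perp$, only $s_i$ jumps. Hence $\sum_{I\ni i}a_Is_{I\setminus\{i\}}=0$ almost everywhere on $u_i^\perp$. All the vectors in this sum lie in $u_i^\perp$, so by induction $a_I=0$ whenever $i\in I$. Since $i$ is arbitrary, only $a_\emptyset$ remains, and it too is zero.
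\end{proof}

\begin{theorem}\label{criterion}
For a finite family of orthants, the following are equivalent.
\begin{enumerate}
\item The orthants tile $S^{d-1}$.
\item The corresponding subcubes partition $\{\pm1\}^r$.
\item There are $2^d$ orthants, and every two have a pair of antipodal vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, the products \eqref{product} sum to $1$ almost everywhere. Their expansions involve only orthogonal sets, so by Lemma \ref{independent} they sum to $1$ as polynomials. This is (2). Disjoint subcubes must fix some coordinate with opposite signs, so (2) implies (3). Orthants with antipodal vertices $u$ and $-u$ are separated by $u^\perp$, and each orthant fills $2^{-d}$ of the sphere, so (3) implies (1).
\end{proof}

Thus every tiling by orthants is obtained by partitioning a discrete cube into subcubes of codimension $d$, and assigning lines in $\mathbb R^d$ to the coordinates so that coordinates fixed by a common subcube receive perpendicular lines. Similar encodings of cube tilings appear in \cite{KP}.

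\begin{corollary}\label{hemisphere}
A tiling of $S^n$ by one hemisphere and some orthants is a 2-hemisphere tiling.
\end{corollary}

\begin{proof}
Cut the hemisphere into orthants that have its pole as a vertex, and whose other vertices lie on lines not used so far. By Theorem \ref{criterion}, each of the original orthants has the opposite pole as a vertex.
\end{proof}

The {\bf frame} of an orthant is the set of $d$ lines through its vertices. For each frame $F$ that occurs in a tiling, let $f_F$ be the sum of the polynomials \eqref{product} over the tiles with that frame. It takes the values $0$ and $1$, and $\sum_Ff_F=1$. Distinct frames share at most $d-2$ lines, so a monomial of larger degree in $f_F$ would have nothing to cancel it. Therefore
\begin{equation}\label{degree}
\deg f_F\leq d-2 .
\end{equation}
For $d=3$, each $f_F$ is $1$ or $(1\pm s_i)/2$. We recover the fact, contained in \cite{AEHJ}, that a tiling of $S^2$ by orthants consists of two halves of the octahedral tiling.

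\subsection{The 3-sphere}

\begin{lemma}\label{sthree}
Every tiling of $S^3$ by orthants is a 2-hemisphere tiling or a pinwheel tiling.
\end{lemma}

\begin{proof}
We may assume there are at least two frames. We use the same letter for a line and its variable.

We first list the possibilities for $f=f_F$, by a standard argument (compare \cite{NS}). By \eqref{degree}, $f$ is an integer polynomial of degree at most two in the quantities $(1+s_i)/2$. So the coefficients of $g=2f-1$ lie in $\frac12\mathbb Z$. Since $g^2=1$, their squares sum to $1$. Hence either $g$ is a single monomial up to sign, or it has four coefficients $\pm\frac12$. In the latter case, $g^2=1$ forces the product of the four monomials to be $1$. So they form one of the sets
\[
\{1,a,b,ab\},\quad\{a,b,ac,bc\},\quad\{1,ab,bc,ca\},\quad\{ab,bc,ce,ea\}.
\]
In all cases $f$ has mean at least $1/4$, so there are at most four frames. Each quadratic monomial of $f_F$ must appear in another frame, and two frames share at most one pair of lines. This rules out the last set.

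\medskip

\noindent{\bf Case 1.} Some $f_F$ has the monomials $1,ab,bc,ca$. Then there are three other frames $F_1,F_2,F_3$, whose polynomials contain $ab$, $bc$ and $ca$ respectively, and all four polynomials have mean $1/4$. After changing signs of variables, $f_F$ is the indicator of $a=b=c$.

Because its mean is $1/4$, $f_{F_1}$ has monomials $1,a,b,ab$ or $1,ab,be,ea$ for some line $e$. In the second case $e\notin F$, since $F_1\neq F$. As $e$ is perpendicular to $a$ and $b$, it is neither equal nor perpendicular to $c$. But $F$, $F_2$ and $F_3$ all contain $c$, so none contains $e$, and the monomial $ea$ cannot cancel. Thus $f_{F_1}$ is the indicator of a quadrant in $a,b$, and the same argument applies to $F_2$ and $F_3$.

These three quadrants partition the six sign vectors $(a,b,c)$ that are not constant. After negating all three variables if necessary, they are $a>0>b$, $b>0>c$ and $c>0>a$. We have a pinwheel tiling.

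\medskip

\noindent{\bf Case 2.} Otherwise, each $f_F$ depends on at most two variables, or has the monomials $a,b,ac,bc$ and a constant. In the latter case, for each value of $c$, the function $g$ is $\pm a$ or $\pm b$. So every $f_F$ is a sum of indicators of subcubes of codimension two, each fixing two lines of $F$.

In all we get a partition of $\{\pm1\}^r$ into four such subcubes. Their quadratic monomials cancel, so the pairs of coordinates that they fix have the form $I,I,J,J$. The subcubes are disjoint, so $I$ meets $J$. Hence some line belongs to every frame. Every tile has a vertex at one of the two ends of this line, and we have a 2-hemisphere tiling.
\end{proof}

\subsection{Tiles that share a facet}

Keller conjectured that every tiling of $E^k$ by translates of a cube has two tiles with a common facet. This holds exactly for $k\leq7$ \cite{BHMN,Mac}. The spherical question also depends on the dimension.

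\begin{corollary}
For $n\leq4$, every tiling of $S^n$ by orthants has two tiles with a common facet. For $n\geq15$, some tiling of $S^n$ by orthants has no such pair.
\end{corollary}

\begin{proof}
Let $d\leq5$, and describe the tiles with a given frame by their sign vectors in $\{\pm1\}^d$. Split these vectors into sets $V_+$ and $V_-$ according to the product of their entries. By \eqref{degree}, $V_+$ and $V_-$ have the same size and the same sum $z$. Hence
\[
\sum_{v\in V_+,\ w\in V_-}\langle v,w\rangle=|z|^2\geq0,
\]
and some $v$ and $w$ differ in at most $d/2<3$ places. They differ in an odd number of places, so in exactly one. The two tiles share a facet.

Mackey \cite{Mac} constructed a $2\mathbb Z^8$-periodic tiling of $E^8$ by translates of the unit cube in which no two share a facet. Consider the associated toral tiling of $S^{15}$. Two of its orthants with fifteen common vertices would have the same quadrant in seven of the factors $\mathbb C$ and adjacent quadrants in the eighth. They would come from cubes sharing a facet. To go up one dimension, cone such a tiling to the north pole, and a generic rotation of it to the south pole.
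\end{proof}

We do not know the answer for $5\leq n\leq14$.

\section{Face-to-face tilings}

We use the classification of Blind and Blind \cite{B1,B2,BB}, in the form stated in \cite{DM}. A convex polytope of dimension at least four with regular facets is a regular polytope, a pyramid over a cross-polytope, a bipyramid over a simplex, a Gosset polytope $j_{21}$ of dimension $j+4\leq8$, or one of the following 4-polytopes: the rectified 600-cell, the pyramid or bipyramid over the icosahedron, the union of $0_{21}$ with an octahedral pyramid, or a special cut. A special cut is the convex hull of the vertices of the 600-cell that remain when a set of pairwise non-adjacent vertices is deleted.

\begin{proof}[Proof of Theorem \ref{facetoface}]
Take a face-to-face tiling of $S^n$ with more than two tiles. It contains no hemisphere. Replace each convex tile by the Euclidean convex hull of its vertices. This is a regular polytope whose center is the nearest point of its hyperplane to the origin. So it makes an acute angle with the hyperplane through the origin and any one of its facets.

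Let $\gamma$ be the function that is linear on the cone over each convex tile and equals $1$ at the vertices. By what we have just said, $\gamma$ is strictly convex across each wall. Its domain is $\mathbb R^{n+1}$, or the cone over the complement of a reflex tile, so $\gamma$ is convex. In the first case, $\{\gamma\leq1\}$ is an inscribed polytope with regular facets. In the second, we get such a polytope by cutting $\{\gamma\leq1\}$ with the hyperplane through the vertices of the reflex tile and discarding the part containing the origin.

On the list above, the bipyramids and the augmented $0_{21}$ are not inscribed, as each is a union of two polytopes with different circumspheres. The base of the pyramid over a cross-polytope passes through the center, and would give a hemisphere. All the others project to face-to-face tilings, the icosahedral pyramid with a reflex tile. This proves (1).

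Now take a face-to-face tiling of $E^n$ or $H^n$, $n\geq4$. All 2-faces are congruent regular $k$-gons, with angle $\phi\leq(k-2)\pi/k$, and equality holds exactly in $E^n$. The link of a vertex is a tiling from (1), by vertex figures of edge length $\phi$. The dodecahedron is not a vertex figure, and a cube is one only when $n=4$. So the possible links are as follows.

\begin{center}
\begin{tabular}{l|l}
Link & $\phi$\\ \hline
simplex & $\cos^{-1}(-1/n)$\\
cross-polytope & $\pi/2$\\
$0_{21}$, $1_{21}$, $2_{21}$, $3_{21}$ & more than $\pi/3$\\
4-cube, 24-cell, $4_{21}$ & $\pi/3$\\
600-cell or a special cut & $\pi/5$\\
rectified 600-cell & about $18.7^\circ$
\end{tabular}
\end{center}

If $k=4$ or $5$, the tiles are cubes or 120-cells, and the link consists of simplices. For $k=4$, it is the cross-polytope or the 600-cell. For $k=5$, it is the simplex, the cross-polytope or the 600-cell. In each case the tiles are congruent, neighbors are mirror images, and the tiling is the corresponding regular honeycomb.

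If $k=3$, then $\phi\leq\pi/3$. In the same way, the 4-cube and the 24-cell give $\{3,4,3,3\}$ and $\{3,3,4,3\}$. If $\phi=\pi/5$, the tiles are simplices and 600-cells with the edge length of $\{3,3,3,5\}$. Each such 600-cell is a union of 600 of the simplices, and decomposing all of them gives $\{3,3,3,5\}$.

There remain $4_{21}$ and the rectified 600-cell. A copy of $4_{21}$ is determined by any one of its simplex facets, since these are all equivalent and every symmetry of one extends to $4_{21}$. Moreover, every vertex of $4_{21}$ lies on such a facet. Hence the tiles at one vertex of the tiling determine the tiles at each adjacent vertex, and the tiling is unique. It is $5_{21}$. The same argument with icosahedral facets shows that the rectified 600-cell gives only the alternation of $\{4,3,3,5\}$.
\end{proof}

\section{Conclusion}

It remains to put the pieces together. Consider a tiling as in Theorem \ref{main}, and two facets that overlap without coinciding. The boundary of one passes through the interior of the other. So by Theorem \ref{halfridge}, some tile is right-angled.

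We claim that every neighbor $Q$ of a right-angled tile $P$ is right-angled or a hemisphere. Suppose it is neither, and let $G$ be a facet of $Q$ that overlaps a facet of $P$. By Theorem \ref{halfridge}, the boundary of $G$ does not pass through the interior of a facet of another tile. So every facet that overlaps $G$ is contained in $G$, and these facets tile $G$. If there is only one, it belongs to $P$. If there are several, each has part of its boundary in the interior of $G$, and belongs to a right-angled tile by Theorem \ref{halfridge}.

In both cases, Lemma \ref{right} shows that $G$ is tiled by right-angled polytopes. Its dihedral angles are multiples of $\pi/2$, and $G$ is convex, so they equal $\pi/2$. By Lemma \ref{right} again, $Q$ must be the reflex tile complementary to an orthant. That orthant contains $P$ and so equals $P$. But then the tiling has two tiles and is face-to-face, a contradiction.

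At most one tile is a hemisphere, and any two of the other tiles are joined by a chain of neighbors that avoids it. So all of the other tiles are right-angled. Lemma \ref{right} and Corollary \ref{hemisphere} now give the four cases of Theorem \ref{main}.

The first statement of Theorem \ref{orthants} is part of Theorem \ref{criterion}. The second follows from Theorem \ref{main} and Lemma \ref{sthree}.

\appendix
\section{Hyperbolic 3-Space}

In $E^3$, the only regular polyhedra with supplementary angles are two cubes, or a tetrahedron and an octahedron. In $H^3$ the angles vary continuously, so there are whole intervals of supplementary pairs. For tilings with enough symmetry, the count of Section 3 leaves only the right angle and the angles of the tiling by tetrahedra and icosahedra from the introduction.

\begin{theorem}
Consider a tiling of $H^3$ by regular polyhedra whose symmetry group is cocompact. If an edge of a tile runs along the interior of a face of another, then the first tile has angle $\pi/2$, $\tan^{-1}2$ or $\pi-\tan^{-1}2$.
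\end{theorem}

\begin{proof}
The vertex figures are regular spherical polygons, so all angles exceed $\pi/3$ and Lemma \ref{three} applies. Suppose the conclusion fails. Then there is a mixed wall for some $\theta<\pi/2$ other than $\tan^{-1}2$. A sharp tile has a triangular vertex figure, and its faces have acute angles. A blunt tile is an octahedron, an icosahedron, or a dodecahedron whose faces have obtuse angles.

By Selberg's lemma, a torsion-free group of symmetries has a compact quotient. Define $A$ and $U$ as in Lemma \ref{count}, measuring lengths in this quotient. The proof of Claim 3 gives $U\leq A$. We get a contradiction by showing that in every mixed wall $F\cap G$, the flush sides have less total length than the overhung sides. Here $F$ is the face of the sharp tile. With at most one flush side, this is the triangle inequality.

Suppose that two flush sides lie on adjacent sides of $G$. Non-adjacent sides of a hyperbolic polygon with acute angles lie on disjoint lines. So the two flush sides also lie on adjacent sides of $F$, and $F$ and $G$ have the same angle $\phi$. Then $G$ is a triangle, so $\phi<\pi/3$. The vertex figures of the two tiles are a triangle of angle $\theta$ and a $k$-gon of angle $\pi-\theta$, both of side-length $\phi$. (These are the supp-same pairs of \cite{AEHJ}.) Thus
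\[
\cos\frac\phi2=\frac{1}{2\sin(\theta/2)}=\frac{\cos(\pi/k)}{\cos(\theta/2)} .
\]
For $k=4$ this gives $\phi=\pi/3$, and for $k=5$ it gives $\theta=\tan^{-1}2$. Both are excluded.

The remaining possibility is that $G$ is an obtuse pentagon, of side-length $\ell$, and there are exactly two flush sides, lying on non-adjacent sides of $G$. Their total length is at most $2\ell$. The rest of the boundary of the wall consists of two arcs joining them. Project onto the line of the side of $G$ that lies between the two non-adjacent sides. Since the angles are obtuse, we see that each arc has length at least $\ell$, with equality only if it is that side. So the two arcs have total length greater than $2\ell$.
\end{proof}

We do not know whether the assumption on the symmetry group can be removed.

\end{document}
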